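\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The limit law for periods of cusp forms]{A short proof of the limit law for periods of holomorphic cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11F67 (primary), and 11L05 (secondary)}

\begin{abstract}
We give a short and elementary proof of Nordentoft's theorem on the limiting joint distribution of the periods of a cusp form of even weight $k\geq 4$. The asymptotic shape of the periods is read off from the transformation law of the Eichler integral at $k-1$ real points. The only arithmetic input is a fourth moment of Kloosterman sums, which we bound in a few lines for every modulus. The same transformation law shows that the limiting distribution gives no mass to real hyperplanes, so that the convergence holds for every box.
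\end{abstract}
\maketitle

\section{Introduction}
The periods of a holomorphic cusp form encode the critical values of the twists of its $L$-function. In weight $2$ they are modular symbols, which obey a Gaussian law by the work of Petridis and Risager \cite{PeRi}. Nordentoft \cite{No} found that in weight $k\geq 4$ the law is of another kind: it is the image of Lebesgue measure on a square under an explicit continuous map. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{The periods of holomorphic cusp forms}
Let $f(z)=\sum_{n\geq1}a_f(n)e(nz)$, with $e(z)=e^{2\pi iz}$, belong to the space $\mathcal{S}_k(\Gamma_0(N))$ of cusp forms of even weight $k\geq4$. The letters $a,b,c,d$ will denote the entries of $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(N)$. The \emph{periods} of $f$ at $\gamma$ are
\[
u_f(\gamma)=\big(u_{f,0}(\gamma),\ldots,u_{f,k-2}(\gamma)\big)\in\CC^{k-1},\qquad
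u_{f,j}(\gamma):=\int_{\gamma\infty}^{\infty}f(z)z^j\,dz .
\]
They depend only on $\gamma\infty=a/c$, so we also write $u_f(a/c)$. Their distribution is described by the additive twist
\[
L(f,y,k-1):=\sum_{n\geq1}\frac{a_f(n)e(ny)}{n^{k-1}},\qquad y\in\R .
\]

\subsection{Results for $\Gamma_0(N)$}
Let $\Omega_c:=\{a/c\mid 0\leq a<c,\ (a,c)=1\}$, and put
\[
F(y,z):=L(f,y,k-1)\,(1,z,\ldots,z^{k-2}),\qquad C_k:=\frac{(k-2)!}{(2\pi i)^{k-1}} .
\]
A \emph{box} in $\CC^{k-1}=\R^{2k-2}$ is a product of intervals of any kind.

\begin{thm}[{\cite[Theorem 1.1]{No}}]\label{main}
Let $k\geq4$ be even and $f\in\mathcal{S}_k(\Gamma_0(N))$. Let $Y,Z$ be independent and uniformly distributed on $[0,1)$. For every box $A\subset\CC^{k-1}$,
\[
\frac{1}{\#\Omega_c}\,\#\Big\{\frac ac\in\Omega_c\ \Big|\ \frac{u_f(a/c)}{C_kc^{k-2}}\in A\Big\}\longrightarrow \PP\big(F(Y,Z)\in A\big)
\]
as $c\to\infty$ through the multiples of $N$.
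\end{thm}

\begin{remark}
We have corrected a misprint in the normalization. The constant printed in \cite[Theorem 1.1]{No} is $i\Gamma(k-1)/(2\pi)^{k-2}=(-1)^{k/2}2\pi C_k$, for which the limit is $(-1)^{k/2}F(Y,Z)/(2\pi)$. Our $C_k$ is the constant in \cite[(3.1)]{No}.
\end{remark}

\begin{remark}
The proof in \cite{No} expands the periods in critical values of additive twists, and estimates these by the functional equation and a bound for the central value taken from another paper. All mixed moments are then computed by smoothing and Weil's bound, and the law is identified by the theorems of Fr\'echet--Shohat, Cram\'er--Wold and Carleman. None of these steps is used here. One identity (Lemma \ref{eichler}) shows that the normalized periods equal $F(-d/c,a/c)+o(1)$. Since $F$ is continuous, any cancellation in Kloosterman sums with fixed frequencies (Lemma \ref{kloo}) then gives convergence in distribution. The method of \cite{No} also yields error terms for the moments, which we do not consider.
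\end{remark}

\begin{remark}
The argument in \cite{No} ends with convergence in distribution. This gives the stated limit for boxes whose boundary is a null set for the law of $F(Y,Z)$. We prove that for $f\neq0$ every box has this property. Sections \ref{sec:approx} and \ref{sec:level} serve only this purpose, and a reader content with convergence in distribution can skip them.
\end{remark}

\begin{remark}
Apart from \cite{No}, the closest work is that of Bettin and Drappeau. As recalled in \cite[Remark 1.2]{No}, they observed in \cite{BeDr1} that the law of a single non-central critical value follows from continuity and the equidistribution of fractions. In \cite{BeDr2} they use reciprocity relations instead of moments to obtain limit laws for scalar quantum modular forms of level one. In particular, the case $N=1$ of Proposition \ref{level} below is \cite[Corollary 1.10]{BeDr2}. Our tools are classical. The transformation law is Eichler's \cite{Ei}, the fourth moment method is Kloosterman's \cite{Kl}, and magnifying a set around a density point is a standard device of ergodic theory.
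\end{remark}

\subsection{Results for general cofinite Fuchsian groups}
Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be discrete and cofinite, and assume that the stabilizer of $\infty$ is generated by $z\mapsto z+1$. A real point $r=\gamma\infty$ of the orbit $\Gamma\infty$ determines $c(r):=|c|$, and also $d/c$ modulo $1$. The sets
\[
\tilde\Omega_R:=\{r\in\Gamma\infty\cap[0,1)\mid c(r)\leq R\}
\]
are finite \cite[Chapter 2]{Iw}. Our argument also gives the companion result of \cite{No}.

\begin{thm}[{\cite[Theorem 1.8]{No}}]\label{general}
Let $k\geq4$ be even and $f\in\mathcal{S}_k(\Gamma)$. For every box $A\subset\CC^{k-1}$,
\[
\frac{1}{\#\tilde\Omega_R}\,\#\Big\{r\in\tilde\Omega_R\ \Big|\ \frac{u_f(r)}{C_kc(r)^{k-2}}\in A\Big\}\longrightarrow \PP\big(F(Y,Z)\in A\big)\qquad (R\to\infty).
\]
\end{thm}

For this theorem, and only for it, we quote a spectral estimate for sums of Kloosterman sums. In contrast with \cite{No}, we need no uniformity in the frequencies.

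\section{Preliminaries and Background}
In this section we prove the three classical facts that we need. Throughout, $w:=k-2\geq 2$.

\subsection{Background on Eichler integrals}
Since $y^{k/2}|f(x+iy)|$ is bounded, Parseval's identity at height $y=1/M$ gives Hecke's bound $\sum_{n\leq M}|a_f(n)|^2\ll M^k$. By Cauchy--Schwarz,
\[
\sum_{M\leq n<2M}|a_f(n)|n^{1-k}\ll M^{(3-k)/2}\leq M^{-1/2}.
\]
Summing over powers of two, we see that the \emph{Eichler integral}
\[
E(\tau):=\sum_{n\geq1}\frac{a_f(n)e(n\tau)}{n^{k-1}}
\]
converges absolutely and uniformly for $\Im\tau\geq0$. It is therefore continuous and $1$-periodic there, and $E(y)=L(f,y,k-1)$ for real $y$. Its failure to be modular is measured by the \emph{period polynomial}
\begin{equation}\label{pol}
r_{f,\gamma}(X):=\int_{\gamma\infty}^\infty f(z)(z-X)^w\,dz=\sum_{j=0}^w\binom wj u_{f,j}(\gamma)(-X)^{w-j}.
\end{equation}

\begin{lemma}\label{eichler}
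For $\gamma\in\Gamma_0(N)$ and real $x\neq\gamma\infty$,
\begin{equation}\label{law}
C_k^{-1}r_{f,\gamma}(x)=(a-cx)^wE(\gamma^{-1}x)-E(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ lie in the upper half-plane $\HH$. Termwise integration gives
\[
\int_\tau^\infty f(z)(z-\tau)^w\,dz=i^{w+1}\int_0^\infty f(\tau+it)t^w\,dt=\frac{i^{w+1}w!}{(2\pi)^{w+1}}E(\tau)=-C_kE(\tau).
\]
Put $\tau'=\gamma^{-1}\tau$ and substitute $z=\gamma v$. Then $f(z)\,dz=(cv+d)^wf(v)\,dv$ and $z-\tau=(a-c\tau)(v-\tau')/(cv+d)$, so
\[
\int_\tau^{\gamma\infty}f(z)(z-\tau)^w\,dz=(a-c\tau)^w\int_{\tau'}^\infty f(v)(v-\tau')^w\,dv=-C_k(a-c\tau)^wE(\tau').
\]
Subtract the second identity from the first and let $\tau\to x$.
\end{proof}

\subsection{An elementary bound for Kloosterman sums}
Write $\bar a$ for the inverse of $a$ modulo $c$, and
\[
S(m,n;c):=\sum_{a\in(\Z/c\Z)^\times}e\Big(\frac{ma+n\bar a}{c}\Big).
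\]
The substitution $a\mapsto-a$ shows that this sum is real. We use the elementary bounds $\sigma_0(c)\ll_\eps c^\eps$ for the number of divisors and $\varphi(c)\gg_\eps c^{1-\eps}$ for Euler's function.

\begin{lemma}\label{kloo}
For fixed integers $(m,n)\neq(0,0)$, we have $S(m,n;c)=o(\varphi(c))$ as $c\to\infty$.
\end{lemma}

\begin{proof}
By orthogonality, $\sum_{m',n'\bmod c}S(m',n';c)^4=c^2W$, where $W$ counts the quadruples of units modulo $c$ with $\sum a_i\equiv\sum\bar a_i\equiv0$. Multiplying the second congruence by $a_1a_2a_3a_4$ and inserting $a_4\equiv-a_1-a_2-a_3$, we get
\[
(a_1+a_2)(a_1+a_3)(a_2+a_3)\equiv0\pmod c .
\]
Call the three factors $x_1,x_2,x_3$. They determine $2a_1$, and together with $a_1$ they determine the quadruple. So each triple $(x_1,x_2,x_3)$ comes from at most two quadruples. Since $c\mid x_1x_2x_3$, there is a factorization $c=c_1c_2c_3$ with $c_i\mid x_i$. Each factorization accounts for $\prod_i(c/c_i)=c^2$ triples modulo $c$. Hence $W\leq2\sigma_0(c)^2c^2$.

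For every unit $t$ we have $S(mt,n\bar t;c)=S(m,n;c)$. The map $t\mapsto(mt,n\bar t)\bmod c$ is at most $h$-to-one, where $h=\max(|m|,|n|)$. Therefore
\[
\varphi(c)\,S(m,n;c)^4\leq hc^2W\leq2h\,\sigma_0(c)^2c^4 ,
\]
which gives $S(m,n;c)\ll_{h,\eps}c^{3/4+\eps}$.
\end{proof}

\subsection{Approximation by cusps}\label{sec:approx}

\begin{lemma}\label{dirichlet}
For every irrational $x$ there is a sequence of elements $\gamma\in\Gamma_0(N)$ along which $c\to+\infty$ and $|x-a/c|\ll c^{-2}$.
\end{lemma}

\begin{proof}
Dirichlet's theorem gives coprime $p,q$, with $q$ arbitrarily large, such that $|p-qx|<1/q$. Complete them to $\begin{psmallmatrix}p&p'\\q&q'\end{psmallmatrix}\in\mathrm{SL}_2(\Z)$ with $0\leq q'<q$. Then $|p'-q'x|=|q'(p-qx)-1|/q<2/q$. Multiplying on the right by one of a fixed finite set of coset representatives, we obtain $\gamma\in\Gamma_0(N)$ with
\[
|c|\ll_N q,\qquad 0<|a-cx|\ll_N 1/q .
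\]
The second estimate forces $|c|\to\infty$ as $q\to\infty$, and the two together give $|x-a/c|\ll_N c^{-2}$. Replace $\gamma$ by $-\gamma$ if $c<0$.
\end{proof}

\section{On the level sets of the Eichler integral}\label{sec:level}
The following result will take care of the boundaries of boxes. The idea is that \eqref{law} carries a level set to a set on which the function is a polynomial, and a periodic polynomial is constant.

\begin{prop}\label{level}
Let $f\neq0$, $\omega\in\CC^\times$ and $t\in\R$. Then $V:=\{x\in\R\mid\Re(\omega E(x))=t\}$ has Lebesgue measure zero.
\end{prop}

\begin{proof}
Put $g:=\Re(\omega E)-t$. By \eqref{law} applied to $\gamma^{-1}$, for each $\gamma\in\Gamma_0(N)$ there is a real polynomial $P_\gamma$ such that $g(y)=(cy+d)^wg(\gamma y)+P_\gamma(y)$ for all real $y$ with $cy+d\neq0$. In particular
\begin{equation}\label{onV}
g(y)=P_\gamma(y)\qquad\text{whenever }\gamma y\in V .
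\end{equation}

Suppose that $\meas V>0$. By Lebesgue's density theorem, $V$ has an irrational density point $x$. Let $\gamma$ run through the sequence of Lemma \ref{dirichlet}. After multiplying $\gamma$ on the right by a translation, we may assume that $c\leq d<2c$. For $y\in[0,2]$ we then have
\[
\gamma y=\frac ac-\frac1{c(cy+d)}=x+O(c^{-2}),\qquad \gamma'(y)=\frac1{(cy+d)^2}\geq\frac1{16c^2}.
\]
Thus $\gamma$ maps $[0,2]$ into an interval $I_\gamma$ of length $O(c^{-2})$ centered at $x$, and
\[
\meas\{y\in[0,2]\mid\gamma y\notin V\}\leq16c^2\meas(I_\gamma\setminus V)\longrightarrow0 .
\]
So the measure of $G_\gamma:=\{y\in[0,1]\mid \gamma y\in V\text{ and }\gamma(y+1)\in V\}$ tends to $1$. For $y\in G_\gamma$, \eqref{onV} gives
\[
P_\gamma(y)=g(y)=g(y+1)=P_\gamma(y+1).
\]
As soon as $G_\gamma$ is infinite, the polynomial $P_\gamma$ is periodic, hence constant, and so $g$ is constant on $G_\gamma$.

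The closed set $\{(y,y')\in[0,1]^2\mid g(y)=g(y')\}$ thus contains sets $G_\gamma\times G_\gamma$ of measure tending to $1$. It is therefore the whole square, and $g$ is constant. But for $n\geq1$ the $n$th Fourier coefficient of $g$ is $\frac12\omega a_f(n)n^{1-k}$, so $f=0$. This is a contradiction.
\end{proof}

\section{On the distribution of the Eichler--Shimura map}
We first express the periods in terms of the pair $(-d/c,a/c)$, and then use the equidistribution of these pairs.

\subsection{An approximation of $u_f$}

\begin{prop}\label{approx}
As $c\to\infty$, uniformly for $\gamma\in\Gamma_0(N)$ with $0\leq a/c<1$,
\[
\frac{u_f(\gamma)}{C_kc^w}=F\Big(-\frac dc,\frac ac\Big)+o(1).
\]
\end{prop}

\begin{proof}
Write $r=a/c$ and let $x\in\{2,3,\ldots,k\}$, so that $1\leq|r-x|\leq k$. Divide \eqref{law} by $c^w$. Since $E$ is bounded and uniformly continuous on $\R$, we get
\begin{align*}
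\frac{r_{f,\gamma}(x)}{C_kc^w}&=(r-x)^wE\Big(-\frac dc+\frac1{c^2(r-x)}\Big)-\frac{E(x)}{c^w}\\
&=(r-x)^wE\Big(-\frac dc\Big)+o(1)
\end{align*}
uniformly. By \eqref{pol}, this says that the polynomial
\[
\sum_{j=0}^w\binom wj\bigg(\frac{u_{f,j}(\gamma)}{C_kc^w}-E\Big(-\frac dc\Big)r^j\bigg)(-X)^{w-j}
\]
is $o(1)$ at $w+1$ fixed points. By Lagrange interpolation, its coefficients are $o(1)$.
\end{proof}

\subsection{Determining the limiting distribution}

\begin{proof}[Proof of Theorem \ref{main}]
The case $f=0$ is trivial, so let $f\neq0$. Choose $a/c\in\Omega_c$ uniformly at random. Since $N\mid c$, there is $\gamma\in\Gamma_0(N)$ with first column $(a,c)$, and $d\equiv\bar a\pmod c$. By Lemma \ref{kloo} and Weyl's criterion, the point $(-d/c\bmod 1,\,a/c)$ of $[0,1]^2$ converges in distribution to $(Y,Z)$. The map $F$ is continuous, and $1$-periodic in its first variable. Hence Proposition \ref{approx} gives
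\begin{equation}\label{weak}
\frac{u_f(a/c)}{C_kc^{k-2}}\longrightarrow F(Y,Z)\qquad\text{in distribution.}
\end{equation}

By the portmanteau theorem, \eqref{weak} gives the asserted limit for every Borel set $A$ with $\PP(F(Y,Z)\in\partial A)=0$. The boundary of a box lies in finitely many real affine hyperplanes. The event that $F(Y,Z)$ lies in a given such hyperplane has the form
\[
\Re\big(Q(Z)E(Y)\big)=t,
\]
with $t\in\R$ and $Q$ a non-zero complex polynomial. For all but finitely many $z$ we have $Q(z)\neq0$, and then $\PP\big(\Re(Q(z)E(Y))=t\big)=0$ by Proposition \ref{level}. By Fubini's theorem the event has probability zero, which completes the proof.
\end{proof}

\subsection{General cofinite Fuchsian groups}

\begin{proof}[Proof of Theorem \ref{general}]
Only Lemmas \ref{kloo} and \ref{dirichlet} used the arithmetic of $\Gamma_0(N)$, so it suffices to replace them.

In place of Lemma \ref{kloo} we use Good's theorem \cite[Theorem 4]{Go} in the following weak form. For fixed $(m,n)\in\Z^2$, as $R\to\infty$,
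\[
\frac1{R^2}\sum_{\gamma\infty\in\tilde\Omega_R}e\Big(\frac{ma+nd}{c}\Big)\longrightarrow
\begin{cases}\big(\pi\vol(\Gamma\backslash\HH)\big)^{-1}&\text{if }(m,n)=(0,0),\\ 0&\text{otherwise.}\end{cases}
\]
So the pairs $(-d/c,a/c)$ equidistribute modulo $1$. Also $\#\tilde\Omega_M/\#\tilde\Omega_R\to0$ for each fixed $M$, so the error in Proposition \ref{approx} tends to $0$ in probability. This gives \eqref{weak} on $\tilde\Omega_R$.

In place of Lemma \ref{dirichlet} we use the same statement for $\Gamma$ and any $x\in\R$ that is not a cusp. This suffices for Proposition \ref{level}, since the cusps are countable. The statement is a form of Hedlund's lemma, and we recall the proof. Choose a $\Gamma$-invariant family of disjoint open horodiscs, one at each cusp. Their complement is compact modulo $\Gamma$, so each of its points has a $\Gamma$-translate with imaginary part at least some fixed $\eta>0$. For every $\eps>0$, the connected set $\{x+iy\mid0<y<\eps\}$ lies in no single horodisc, so it meets the complement. We obtain a sequence of numbers $y\to0$ and elements $\gamma\in\Gamma$, written with $c\geq0$, such that
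\[
\eta\leq\Im\gamma^{-1}(x+iy)=\frac{y}{(a-cx)^2+c^2y^2}.
\]
Once $y<\eta$, the element $\gamma$ is not a translation, so $c>0$. The denominator is at least $2cy|a-cx|$, whence $|x-a/c|\leq(2\eta c^2)^{-1}$. Finally $0<(a-cx)^2\leq y/\eta\to0$, which forces $c\to\infty$ because every $\tilde\Omega_M$ is finite.

The proof now ends as that of Theorem \ref{main}.
\end{proof}

\end{document}
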